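\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{introdef}[introthm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Aff}{\operatorname{Aff}}

\title{Short proofs for inclusions of real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gabe and Neagu characterising inclusions of real rank zero. It uses only functional calculus and covers unital and non-unital inclusions at once. We also simplify the proofs of their principal results on commutative, stably finite and purely infinite inclusions.
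\end{abstract}

\maketitle

\section*{Introduction}

Real rank zero owes much of its usefulness to a theorem of Brown and Pedersen (\cite[Theorem 2.6]{BP}), by which it can be detected through invertible elements, through elements with finite spectrum, or through projections in hereditary subalgebras. Gabe and Neagu carried the notion over to inclusions in \cite{GN}.

\begin{introdef}[{\cite[Definition 1.3]{GN}}]
An inclusion of $\Cs$-algebras $A\subseteq B$ has \emph{real rank zero} if $\overline{aBa}$ admits a (not necessarily increasing) approximate unit of projections whenever $0\neq a\in A_+$.
\end{introdef}

The relative theory does not reduce to the classical one: Bell has constructed inclusions of real rank zero which do not approximately factor through algebras of real rank zero (\cite{Bell}). The main theorem of \cite{GN}, on which that theory is built, is the following analogue of the Brown--Pedersen theorem. We prove it together with the fourth equivalent condition and the non-unital version given in \cite[Theorems 1.6 and 1.7]{GN}.

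\begin{introthm}[Theorem \ref{thm:main}]\label{intro:main}
For a unital inclusion of $\Cs$-algebras $A\subseteq B$, the following are equivalent:
\begin{enumerate}
\item $A\subseteq B$ has real rank zero;
\item $A_{\mathrm{sa}}$ lies in the closure of the elements of $B_{\mathrm{sa}}$ with finite spectrum;
\item $A_{\mathrm{sa}}$ lies in the closure of the invertible elements of $B_{\mathrm{sa}}$.
\end{enumerate}
\end{introthm}

When $A=B$, one passes from (iii) to (ii) by opening gaps in the spectrum one at a time. This fails for an inclusion, because the first perturbation leaves $A$. The proof in \cite{GN} instead builds a chain of projections in the sequence algebra of $B$ and lifts it using semiprojectivity of $\mathbb C^n$. A second perturbation argument then moves projections into $\overline{aBa}$ to obtain (i).

We replace both steps by one observation. If $a$ is self-adjoint and $u_n$ are self-adjoint unitaries with $u_na\to|a|$, then
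\[
a+hu_nh,\qquad\text{where } h=(\epsilon-|a|)_+^{1/2},
\]
is invertible for large $n$. This element agrees with $a$ wherever $|a|\geq\epsilon$, so its positive spectral projection lies exactly between two spectral projections of $a$. Projections obtained in this way at different levels are automatically nested, and they automatically belong to the right hereditary subalgebra. Nothing has to be lifted or corrected.

Projections of this kind are well known. For algebras of real rank zero they are provided by Brown's interpolation theorem (\cite{Brown}; see also \cite[Section 3]{Bice}, where a version for single elements is noted). The closest precedent for our route is the work of Filonov and Safarov (\cite{FS}). They obtain approximants with finite spectrum from approximate spectral projections of normal elements, and remark that their construction applies to a self-adjoint element whose real translates are limits of invertible self-adjoints. The idea of preserving a polar decomposition away from zero goes back to Pedersen and R{\o}rdam (\cite{Pedersen,Rordam88}). What we offer is the short construction above and the resulting proof of Theorem \ref{intro:main}, which uses none of these results.

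We then treat the other four theorems stated in the introduction of \cite{GN}. None of this is needed for Theorem \ref{intro:main}. The commutative case is an immediate consequence of it.

\begin{introthm}[Theorem \ref{thm:comm}]
A unital inclusion of commutative $\Cs$-algebras has real rank zero precisely when some intermediate $\Cs$-algebra has totally disconnected spectrum.
\end{introthm}

In the stably finite case, Glimm's lemma takes the place of the theorem on realising ranks from \cite{APRT}. The argument shows in addition that stabilising makes no difference here, although it does in general (\cite{Bell}). The notation is recalled in Section \ref{sect:traces}.

\begin{introthm}[see Theorem \ref{thm:traces}]\label{intro:traces}
Let $A\subseteq B$ be a unital inclusion of separable, simple, exact, stably finite, $\mathcal Z$-stable $\Cs$-algebras. Then $A\otimes\mathcal K\subseteq B\otimes\mathcal K$ has real rank zero precisely when $\gamma^*(\Aff(T(A)))\subseteq\overline{\rho_B(K_0(B))}$.
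\end{introthm}

For the relative form of Zhang's theorem (\cite{Zhang}), the required projection is the complement of the range of a left invertible element.

\begin{introthm}[Theorem \ref{thm:infinite}]
An inclusion $A\subseteq B$ has real rank zero if all nonzero elements of $A_+$ are full and properly infinite in $B$.
\end{introthm}

Finally, we obtain the factorisation theorem from a universal property, without $KK$-theory or the classification of $\mathcal O_\infty$-stable maps in \cite{Gabe24}.

\begin{introthm}[Theorem \ref{thm:factor}]
Every full, nuclear, $\mathcal O_\infty$-stable unital inclusion with separable exact domain is approximately unitarily equivalent to a $^*$-homomorphism factoring through a $\Cs$-algebra of real rank zero.
\end{introthm}

Section \ref{sect:equiv} contains the whole proof of the main theorem. Sections \ref{sect:comm}, \ref{sect:traces} and \ref{sect:infinite} deal with commutative, stably finite and infinite inclusions, respectively.

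\section{Equivalence of the characterisations}\label{sect:equiv}

Given an inclusion $A\subseteq B$, let $\tilde A\subseteq\tilde B$ be the inclusion of the forced unitisations. If $B$ is unital and $1_B\in A$, one may instead take $\tilde A=A$ and $\tilde B=B$; the arguments apply to either choice.

We represent $\tilde B$ faithfully and unitally on a Hilbert space $H$. For self-adjoint $a\in\tilde B$ and $t\in\mathbb R$, write
\[
E_t(a)=\chi_{(t,\infty)}(a)\in\mathcal B(H).
\]
This projection belongs to $\tilde B$ if $a-t$ is invertible.

\begin{lemma}\label{lem:key}
Let $a\in\tilde B$ be self-adjoint, and suppose that there are projections $p_n\in\tilde B$ with $p_na_+\to a_+$ and $p_na_-\to0$. Then for each $\epsilon>0$ there is a projection $p\in\tilde B$ with $E_\epsilon(a)\leq p\leq E_{-\epsilon}(a)$.
\end{lemma}

\begin{proof}
The unitaries $u_n=2p_n-1$ satisfy $u_na\to|a|$ and, taking adjoints, $au_n\to|a|$. So they asymptotically commute with $a$, and hence with $h=(\epsilon-|a|)_+^{1/2}$. It follows that
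\[
u_n(a+hu_nh)\longrightarrow |a|+h^2\geq\epsilon .
\]
Thus the self-adjoint element $c=a+hu_nh$ is invertible for some $n$.

On the ranges of $E_\epsilon(a)$ and $1-E_{-\epsilon}(a)$ we have $h=0$, and so $c=a$. These subspaces therefore reduce $c$, with $c\geq\epsilon$ on the first and $c\leq-\epsilon$ on the second. Take $p=E_0(c)$.
\end{proof}

With the two choices of $\tilde A\subseteq\tilde B$, conditions (i)--(iv) below are those of \cite[Theorems 1.6 and 1.7]{GN}. The two easy implications leading to (iv) follow the arguments given there.

\begin{theorem}\label{thm:main}
For an inclusion of $\Cs$-algebras $A\subseteq B$, the following are equivalent:
\begin{enumerate}
\item $A\subseteq B$ has real rank zero;
\item each element of $A_{\mathrm{sa}}$ is a limit of elements of $B_{\mathrm{sa}}$ with finite spectrum;
\item each element of $\tilde A_{\mathrm{sa}}$ is a limit of invertible elements of $\tilde B_{\mathrm{sa}}$;
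\item whenever $x,y\in\tilde A_+$ and $xy=0$, there are projections $p_n\in\tilde B$ with $p_nx\to x$ and $p_ny\to0$;
\item whenever $a\in A_+$ and $0<s<t$, there is a projection $p\in\tilde B$ with $E_t(a)\leq p\leq E_s(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(iv). Since $xy=0$, one of $x$ and $y$ lies in $A$. Passing to complementary projections exchanges their roles, so assume that $x\in A$. Choose projections $p_n\in\overline{xBx}$ with $p_nx\to x$. Then $p_ny=0$.

(ii)$\implies$(iii). We have $\tilde A_{\mathrm{sa}}=A_{\mathrm{sa}}+\mathbb R1$, and if $b$ has finite spectrum then $b+\lambda$ is invertible for all but finitely many $\lambda\in\mathbb R$.

(iii)$\implies$(iv). Choose invertible self-adjoints $b_n\to x-y$ and put $p_n=E_0(b_n)$. Then $p_n$ fixes $(b_n)_+$ and annihilates $(b_n)_-$. These elements converge to $x$ and $y$, by continuity of the functional calculus.

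(iv)$\implies$(v). Apply Lemma \ref{lem:key} to $a-\frac{s+t}2\in\tilde A$ with $\epsilon=\frac{t-s}2$.

For the last two implications, note that a projection $p$ as in (v) satisfies $p\leq a/s$. It therefore lies in $\overline{aBa}$, which is hereditary in $\tilde B$.

(v)$\implies$(i). Choose $p_n$ with $E_{1/n}(a)\leq p_n\leq E_{1/(n+1)}(a)$. Then $\|(1-p_n)a\|\leq1/n$, so $(p_n)$ is an increasing approximate unit for $\overline{aBa}$.

(v)$\implies$(ii). Let $a\in A_+$ and $\epsilon>0$. For $k\geq1$, choose $p_k$ with $E_{(k+1)\epsilon}(a)\leq p_k\leq E_{k\epsilon}(a)$. These projections decrease and are eventually zero, so $b=\epsilon\sum_{k\geq1}p_k\in\overline{aBa}$ has finite spectrum. Moreover,
\begin{equation}\label{eq:stairs}
a-2\epsilon\leq\epsilon\sum_{k\geq2}E_{k\epsilon}(a)\leq b\leq\epsilon\sum_{k\geq1}E_{k\epsilon}(a)\leq a .
\end{equation}
For $a\in A_{\mathrm{sa}}$, apply this to $a_+$ and $a_-$. The two approximants are orthogonal, so their difference has finite spectrum.
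\end{proof}

\section{Commutative inclusions}\label{sect:comm}

Here condition (ii) identifies the intermediate algebra, and there is no need to study the space of connected components of the spectrum.

\begin{theorem}[{\cite[Theorem C]{GN}}]\label{thm:comm}
A unital inclusion $A\subseteq B$ of commutative $\Cs$-algebras has real rank zero if and only if some intermediate $\Cs$-algebra has totally disconnected spectrum.
\end{theorem}

\begin{proof}
The closed linear span $D$ of the projections of $B$ is a unital $\Cs$-subalgebra, and Theorem \ref{thm:main}(ii) says exactly that $A\subseteq D$. By the Stone--Weierstrass theorem, a unital commutative $\Cs$-algebra is the closed span of its projections if and only if its spectrum is totally disconnected. So $D$ has totally disconnected spectrum and contains every intermediate algebra with this property.
\end{proof}

\section{The pairing of K-theory with traces}\label{sect:traces}

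For a unital $\Cs$-algebra $B$, let $\Aff(T(B))$ be the continuous real affine functions on the tracial state space, with the uniform norm. We extend traces to matrices without normalising, and put
\[
\rho_B([p]_0-[q]_0)(\tau)=\tau(p)-\tau(q),\qquad d_\tau(x)=\lim_{n\to\infty}\tau(x^{1/n})
\]
for projections $p,q$ and positive $x$. For a unital inclusion $A\subseteq B$, restriction of traces induces a map $\gamma^*\colon\Aff(T(A))\to\Aff(T(B))$.

For positive $x$ and $y$, write $x\preceq y$ if $v_n^*yv_n\to x$ for some sequence $(v_n)$. A simple unital algebra $B$ has \emph{strict comparison} if $x\preceq y$ whenever $x,y\in M_n(B)_+$, $y\neq0$, and $d_\tau(x)<d_\tau(y)$ for all $\tau\in T(B)$.

The algebras in Theorem \ref{intro:traces} are infinite dimensional, and they have strict comparison and stable rank one (\cite[Corollary 4.6 and Theorem 6.7]{Rordam04}). So that theorem is a special case of the next one. As in \cite{GN}, the choice of the projection $q$ below follows R{\o}rdam (\cite[Theorem 7.2]{Rordam92}). Once $q$ is found, we write down invertible approximants directly.

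\begin{theorem}\label{thm:traces}
Let $A\subseteq B$ be a unital inclusion of simple, infinite dimensional $\Cs$-algebras, where $B$ has stable rank one and strict comparison.\footnote{Then $T(B)\neq\emptyset$, since otherwise $1\oplus1\preceq1$, which stable rank one excludes.} The following are equivalent:
\begin{enumerate}
\item $A\subseteq B$ has real rank zero;
\item $A\otimes\mathcal K\subseteq B\otimes\mathcal K$ has real rank zero;
\item $\gamma^*(\Aff(T(A)))\subseteq\overline{\rho_B(K_0(B))}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\implies$(i). Apply the definition to $a\otimes e_{11}$ for $a\in A_+$.

(i)$\implies$(iii). The functions $\tau\mapsto\tau(a)$, for $a\in A_{\mathrm{sa}}$, are dense in $\Aff(T(A))$ (\cite[Corollary I.1.5]{Alfsen}). As $\rho_B([1]_0)=1$, it is enough to treat positive $a$.

Fix $n\geq1$. Since $A$ has an infinite dimensional irreducible representation, Glimm's lemma gives a nonzero $^*$-homomorphism $C_0((0,1])\otimes M_n\to A$ (\cite[Proposition 4.10]{KR}). The image $e$ of $\mathrm{id}\otimes e_{11}$ is nonzero, and $d_\tau(e)\leq1/n$ for every tracial state $\tau$. By simplicity, $1=\sum_{i=1}^m r_i^*er_i$ for some $r_i\in A$. The positive element
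\[
x=\sum_{i=1}^m e^{1/2}r_iar_i^*e^{1/2}\in\overline{eAe}
\]
satisfies $\tau(x)=\tau(a)$ for all $\tau$. Applying \eqref{eq:stairs} to $x$ with $\epsilon=1$ gives a finite sum of projections $b\in\overline{eBe}$ with $0\leq x-b\leq2$. Hence
\[
0\leq\tau(a)-\tau(b)=\tau(x-b)\leq2d_\tau(e)\leq2/n,\qquad\tau\in T(B).
\]
The function $\tau\mapsto\tau(b)$ belongs to $\rho_B(K_0(B))$, so (iii) follows.

(iii)$\implies$(i). We check Theorem \ref{thm:main}(iii). Let $a\in A_{\mathrm{sa}}$ be non-invertible and let $\epsilon>0$. Put $x=(a-\epsilon)_+$ and $y=(a+\epsilon)_-$, so that $\|a-(x-y)\|\leq\epsilon$. Let $e=f(a)$, where $f$ is $0$ on $(-\infty,-\epsilon]$, affine on $[-\epsilon,\epsilon]$, and $1$ on $[\epsilon,\infty)$.

As $1/2$ is in the spectrum of $e$, the positive element $e-e^2$ is nonzero. Since $B$ is simple and $T(B)$ is compact, $\min_\tau\tau(e-e^2)>0$. So (iii) gives $g\in K_0(B)$ with $|\rho_B(g)(\tau)-\tau(e)|<\tau(e-e^2)$ for all $\tau\in T(B)$, and then
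\[
d_\tau(x)\leq\tau(e^2)<\rho_B(g)(\tau),\qquad d_\tau(y)\leq\tau((1-e)^2)<1-\rho_B(g)(\tau).
\]
Write $g=[q_1]_0-[q_2]_0$. Strict comparison gives $q_2\preceq q_1$, so $g=[q]_0$ for a projection $q$. It also gives $q\preceq1$, so we may take $q\in B$, and then it gives $x\preceq q$ and $y\preceq1-q$.

Choose $v_n,w_n\in B$ with $v_n^*qv_n\to x$ and $w_n^*(1-q)w_n\to y$. For $z_n=qv_n+(1-q)w_n$ we have
\[
z_n^*(2q-1)z_n\longrightarrow x-y .
\]
By stable rank one, we can perturb the $z_n$ to invertible elements without changing this limit. Thus $x-y$ is a limit of invertible self-adjoints.

(iii)$\implies$(ii). The hypotheses and (iii) pass to $M_n(A)\subseteq M_n(B)$, so all these inclusions have real rank zero. Now use Theorem \ref{thm:main}(ii) and the density of $\bigcup_nM_n(A)$ in $A\otimes\mathcal K$.
\end{proof}

\begin{remark}
The two directions of \cite[Theorem D]{GN} also have versions without simplicity (\cite[Theorems 4.1 and 4.2]{GN}). We do not reprove those.
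\end{remark}

\section{Infinite inclusions}\label{sect:infinite}

A nonzero positive element $d\in B$ is \emph{full} if it generates $B$ as a closed ideal, and \emph{properly infinite} if $d\oplus d\preceq d$. If it is both, then $x\preceq d$ for all $x\in B_+$ (\cite[Proposition 3.5]{KR}). The next proof is a variant of the Blackadar--Cuntz scaling element construction (\cite{BC}) used in \cite{GN}. It asks only for left invertibility, which is an open condition, so no exact relations have to be arranged.

\begin{theorem}[{\cite[Theorem 5.1]{GN}}]\label{thm:infinite}
Let $A\subseteq B$ be an inclusion in which all nonzero elements of $A_+$ are full and properly infinite in $B$. Then it has real rank zero. For $0\neq a\in A_+$, the approximate unit of $\overline{aBa}$ can be chosen to be increasing and to consist of full, properly infinite projections.
\end{theorem}

\begin{proof}
We check Theorem \ref{thm:main}(v). Given $a\in A_+$ and $0<s<t$, pick $m\in(s,t)$ and put
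\[
x=(a-s)_+\in A,\quad y=(m-a)_+\in\tilde A,\quad d=(a-m)_+(t-a)_+\in A.
\]
If $d=0$, the spectrum of $a$ misses $(m,t)$ and we take $p=E_m(a)\in A$. Otherwise $x\preceq d^2$. For $r\in B$ and $w=y+drx$, the relation $yd=0$ gives
\[
w^*w=y^2+x(r^*d^2r)x .
\]
Since $y^2+x^3$ is invertible, we can choose $r$ so that $w^*w$ is invertible. Then $p=1-w(w^*w)^{-1}w^*\in\tilde B$ is the projection onto $(wH)^\perp$. From $E_t(a)w=0$ we get $E_t(a)\leq p$. On the range of $1-E_s(a)$, the operator $w$ agrees with $y$, which maps this subspace onto itself. Hence $p\leq E_s(a)$.

Finally, let $(p_n)$ be the increasing approximate unit from the proof of (v)$\implies$(i). For $1/n<\|a\|$ we have $(a-1/n)_+\preceq p_n\preceq(a-1/n)_+$, so $p_n$ is full and properly infinite.
\end{proof}

We turn to factorisation. Write $B_\infty=\ell^\infty(B)/c_0(B)$. A unital inclusion $A\subseteq B$ is \emph{full} if all nonzero elements of $A_+$ are full in $B$, and \emph{$\mathcal O_\infty$-stable} if $\mathcal O_\infty$ embeds unitally in $B_\infty\cap A'$. We use the following published facts, in which $A$ is separable, unital and exact.

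\begin{itemize}
\item[(a)] Let $\pi$ be a faithful unital representation of $A$ on a separable Hilbert space $L$, with no nonzero compact operator in its image. Let $C$ be the universal unital $\Cs$-algebra generated by a unital copy of $A$ and elements $T_\xi$, linear in $\xi\in L$, subject to
\begin{equation}\label{eq:toeplitz}
T_\xi^*T_\eta=\langle\xi,\eta\rangle1,\qquad aT_\xi=T_{\pi(a)\xi}.
\end{equation}
This is Pimsner's Toeplitz algebra of $L\otimes A$ (\cite{Pimsner}), which here equals the Cuntz--Pimsner algebra. It is separable, simple and purely infinite (\cite[Theorem 2.8]{Kumjian}), and exact (\cite[Corollary 3.6]{DS}).

\item[(b)] Every separable unital exact $\Cs$-algebra embeds unitally in $\mathcal O_2$ (\cite[Theorem 2.8]{KP}). Moreover, $\mathcal O_2$ embeds unitally in $pBp$ if $p\in B$ is a full, properly infinite projection with $[p]_0=0$ (\cite[Section 1]{Cuntz}).

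\item[(c)] If $A\subseteq B$ is full and nuclear, then every nuclear completely positive map $A\to B$ is a point-norm limit of maps $a\mapsto\sum_{i=1}^nc_i^*ac_i$ with $c_i\in B$ (\cite[Theorem 3.3]{Gabe20}).
\end{itemize}

The algebra $C$ is the one used in \cite{GN}, where the map $C\to B$ comes from classification. We define this map on the generators. The second half of the proof is the familiar $\mathcal O_2$-absorption argument of Kirchberg--Phillips theory (cf.\ \cite{Gabe24}).

\begin{theorem}[{\cite[Theorem F]{GN}}]\label{thm:factor}
Let $A\subseteq B$ be a full, nuclear, $\mathcal O_\infty$-stable unital inclusion with $A$ separable and exact. Then the inclusion is approximately unitarily equivalent to a $^*$-homomorphism factoring through a $\Cs$-algebra of real rank zero.
\end{theorem}

\begin{proof}
The algebra $C$ in (a) has real rank zero, by Theorem \ref{thm:infinite} applied to $C\subseteq C$. As $\mathcal O_\infty$ embeds unitally in $B_\infty$, there are isometries $s,w\in B$ with orthogonal ranges. The projection $p=1-ss^*\geq ww^*$ is full and properly infinite, and $[p]_0=0$. So (b) gives unital embeddings $C\otimes\mathcal O_2\to\mathcal O_2\to pBp$. We obtain a nuclear unital $^*$-homomorphism $\sigma\colon C\to pBp$ and elements $r_1,r_2\in pBp\cap\sigma(C)'$ with
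\[
r_1^*r_1=r_2^*r_2=r_1r_1^*+r_2r_2^*=p .
\]
Define a unital $^*$-homomorphism $\theta\colon A\to B$ by $\theta(a)=sas^*+\sigma(a)$. The elements $\theta(a)$ and $\sigma(T_\xi)w$ satisfy \eqref{eq:toeplitz}, so $\theta$ factors through $C$.

It remains to compare $\theta$ with the inclusion. Let $s_1,s_2,\ldots\in B_\infty\cap A'$ be isometries with orthogonal ranges. For $c_1,\dots,c_n\in B$ and $c=\sum_is_ic_i$ we have $c^*ac=\sum_ic_i^*ac_i$ for all $a\in A$. By (c), and by passing to representing sequences, $\sigma|_A$ is a point-norm limit of maps $a\mapsto c^*ac$ with $c\in B$. Since $A$ is separable and unital, this gives $v\in B_\infty$ with $v^*av=\sigma(a)$ for all $a\in A$.

Now $v^*v=p$, and expanding $(av-v\sigma(a))^*(av-v\sigma(a))$ shows that $av=v\sigma(a)$. So $k=1-vv^*+vr_1^*v^*$ commutes with $A$, and
\[
kk^*=1,\qquad k^*k=1-vr_2r_2^*v^*,\qquad kvr_2=0 .
\]
It follows that $u=sk+r_2^*v^*$ is a unitary in $B_\infty$ with $ua=\theta(a)u$ for all $a\in A$. Lifting $u$ to a sequence of unitaries in $B$ completes the proof.
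\end{proof}

\begin{remark}
Classification yields more in \cite[Theorem 5.5]{GN}: it covers non-unital maps, and it produces a Kirchberg algebra whenever $A$ is $KK$-equivalent to a nuclear algebra. We do not recover these refinements.
\end{remark}

\end{document}
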